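\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tb}{\mathbb{T}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bl}{\widetilde{M\times M}}

\begin{document}

\title{Cyclic Equivariant Retractions with Smooth Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Cartan-Weil complex of every closed manifold with a torus action has a cyclic unital retraction to its minimal Hirsch-Brown model, whose homotopy operator satisfies the side conditions and has a kernel which is smooth on the blow up of the diagonal. A retraction to equivariant cohomology exists exactly when the action is equivariantly formal. This removes the even cohomology hypothesis from a theorem of Zernik and answers his question about smooth kernels.

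For the trivial group, we obtain a special propagator with smooth kernel on every closed oriented manifold. We also show that the Hodge propagator has a smooth kernel for all metrics if and only if the dimension is odd or equal to two.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the homotopy operator $h$ which is used to transfer an $A_\infty$ structure from the differential forms on a closed manifold to its cohomology. One asks two things of $h$. In order to transfer cyclic symmetry and the unit, $h$ should be symmetric for the integration pairing and satisfy the \emph{side conditions}, the most restrictive of which is $h^2=0$. In order to study the transferred operations by Stokes' theorem and localization, $h$ should be given by a form which is smooth on the real oriented blow up of the diagonal. Each requirement is easy to meet separately. We will meet both at once, and do so equivariantly.

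Let a torus $\tb$ act on a closed manifold $L$. Zernik \cite[\S5.3]{Z1} constructed a cyclic unital retraction of the Cartan-Weil complex to its cohomology, assuming that $L$ has no cohomology in odd degrees, with constant or with twisted coefficients. He starts from an operator $h'$ with a smooth kernel and passes to $h'Dh'$ to obtain the side conditions. That the new operator still has a smooth kernel is stated there in a remark, without proof. In the sequels \cite{Z2,Z3} the existence of a cyclic unital retraction with a smooth kernel is left open. It is what is needed to identify the integrals defining the open Gromov-Witten invariants of $\rr\mathbb P^{2m}\subset\cc\mathbb P^{2m}$ with the cyclic minimal model.

The same difficulty is present without a group. The passage to $h'dh'$ is used by Cattaneo and Mnev \cite{CM}, see also \cite{CHV}. Cieliebak and Volkov \cite[\S6.3]{CV} obtain smooth kernels for propagators satisfying part of the side conditions, and point out that the corresponding assertions in the literature for \emph{special} propagators, which satisfy all of them, contain gaps. The obvious candidate is the Hodge propagator $d^*G$. Axelrod and Singer \cite{AS} proved that its kernel is smooth in dimension three, and H\'ajek \cite{H} studied the question in other dimensions.

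Our main result, Theorem \ref{thm:main}, produces a retraction with both properties for every closed $\tb$-manifold. More generally it does so for any compact Lie group whose isotropy groups are abelian or finite, and for any action of a compact Lie group when the dimension is odd or two. The target is the minimal Hirsch-Brown model. Theorem \ref{thm:torus} says that it can be replaced by equivariant cohomology if and only if the action is equivariantly formal. Theorem \ref{thm:hodge} says that Hodge theory alone is not enough: in every even dimension $\geq4$ the kernel of $d^*G$ can contain logarithms. One case remains open. For an action with infinite nonabelian isotropy groups in even dimension $\geq4$, we construct the retraction, but in general we only show that its kernel is smooth up to a term of the form $r\log r$.

Section \ref{sec:retractions} contains the statements and the algebraic part of the construction. The latter is essentially due to Allday and Puppe \cite{AP}, and we only add cyclicity. In Section \ref{sec:operators} we filter pseudodifferential operators on forms in a way which detects smoothness on the blow up. The filtration is in the spirit of Getzler's calculus \cite{G}, and we combine it with the parity classes of Kontsevich and Vishik \cite{KV}. In Section \ref{sec:hodge} we apply this to the equivariant Hodge propagator, whose leading term is familiar from Mathai and Quillen \cite{MQ}.

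The main step is Section \ref{sec:logs}. We remove the logarithms by conjugating $h$ with an automorphism of the complex, so that the side conditions are never lost. We use generators of the parity class opposite to that of $h$. To first order these do not affect the logarithms at all. However, after one generic conjugation of this kind, further ones can change the logarithms in any way we need. In Section \ref{sec:applications} we return to twisted $A_\infty$ algebras.

\subsection{Some conventions}\label{sub:conventions}

Throughout, $M$ is a closed oriented manifold of dimension $n\geq1$ and $K$ is a compact Lie group acting on $M$. Each element of $K$ either preserves or reverses the orientation of $M$. Nonorientable manifolds will be treated through their orientation covers. We fix an invariant metric and use it to identify $TM$ with $T^*M$. Coefficients are real, and all results extend to $\cc$ by linearity.

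Let $R=S(\mathfrak k^*)$, with generators $\alpha_a$ of degree $2$, and let $X_a$ be the corresponding vector fields. Put
\[
\iota=\sum\alpha_a\iota_{X_a},\qquad D=d-\iota .
\]
An \emph{operator} is an $R$-linear endomorphism of $R\otimes\Omega(M)$. Degrees are total degrees, and brackets are graded commutators. The operator $D^2=-\sum\alpha_a\mathcal L_{X_a}$ vanishes on the Cartan-Weil complex $(R\otimes\Omega(M))^K$. On the whole of $R\otimes\Omega(M)$ it commutes with every invariant operator, as one sees by differentiating $kA(X)k^{-1}=A(\mathrm{Ad}_kX)$ along $k=\exp tX$.

The transpose is defined by $\int Ax\wedge y=(-1)^{|A||x|}\int x\wedge A^ty$. We have
\[
(AB)^t=(-1)^{|A||B|}B^tA^t,\qquad d^t=-d,\qquad\iota^t=-\iota,\qquad(d^*)^t=d^*.
\]

We write $\bl$ for the real oriented blow up of the diagonal, and $r$ for a defining function of its boundary, which is the unit sphere bundle $\pi:SM\to M$. As in \cite{Z1}, an operator $h$ of degree $-1$ has \emph{kernel} $\Lambda$ if
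\[
h\omega=(-1)^{|\omega|}pr_{1!}(pr_2^*\omega\wedge\Lambda).
\]
The kernel is \emph{smooth} if $\Lambda\in R\otimes\Omega(\bl)$. An \emph{equivariant angular form} is a form $\phi\in R\otimes\Omega(SM)$ of degree $n-1$, invariant up to the orientation character, such that $\pi_!\phi=1$ and $D\phi$ is pulled back from $M$.

\section{Equivariant retractions}\label{sec:retractions}

\subsection{Statement of results}

Put $H=H^\bullet(M;\rr)$.

\begin{defn}\label{def:retraction}
A \emph{cyclic equivariant retraction} consists of $K$-equivariant $R$-linear maps
\[
I:R\otimes H\to R\otimes\Omega(M),\qquad\Pi:R\otimes\Omega(M)\to R\otimes H
\]
of degree $0$, an equivariant $R$-linear differential $\partial$ on $R\otimes H$ which vanishes modulo $(\alpha_a)$, and an invariant operator $h$ of degree $-1$, such that
\begin{gather}
DI=I\partial,\qquad\Pi D=\partial\Pi,\qquad\Pi I=1,\qquad[D,h]=1-I\Pi,\label{eq:retr}\\
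h^2=0,\qquad hI=0,\qquad\Pi h=0,\label{eq:side}\\
h^t=h,\qquad\int Ia\wedge y=\int a\cup\Pi y.\label{eq:cyc}
\end{gather}
\end{defn}

Such a retraction is automatically unital, since $h1=0$ for degree reasons. The map $I$ preserves the pairings, and $I\Pi$ is a smoothing operator. Taking invariants, we get a retraction of the Cartan-Weil complex. For connected $K$ its target $(R^K\otimes H,\partial)$ is the minimal Hirsch-Brown model.

\begin{thm}\label{thm:main}
(a) There is a cyclic equivariant retraction whose homotopy has kernel
\[
\Lambda=\Lambda_1+(r\log r)\Lambda_2,
\]
with $\Lambda_1,\Lambda_2$ smooth on $\bl$. The form $D\Lambda$ is the pullback of the kernel of $-I\Pi$, and the pullback of $\Lambda$ to the boundary is, up to sign, an equivariant angular form.

(b) If $n$ is odd, or $n=2$, or each isotropy group is abelian or finite, then the retraction can be chosen with $\Lambda_2=0$.
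\end{thm}

Now let $L$ be a closed $\tb$-manifold. Following \cite{Z1}, if $L$ is nonorientable we let $C^{CW}(L)$ and $H(L)$ be the sums of the Cartan-Weil complexes, respectively the cohomologies, with constant coefficients and with coefficients in $Or(TL)$. If $L$ is oriented we use constant coefficients only. We call $L$ \emph{equivariantly formal} if the map $H(C^{CW}(L))\to H(L)$ is onto. Manifolds with even cohomology are equivariantly formal.

\begin{thm}\label{thm:torus}
For every closed $\tb$-manifold $L$, the complex $C^{CW}(L)$ has a cyclic unital retraction to $(R\otimes H(L),\partial)$ which satisfies the side conditions, and whose homotopy is represented by a smooth form on $\widetilde{L\times L}$. The following are equivalent.
\begin{enumerate}
\item $L$ is equivariantly formal.
\item $\partial=0$.
\item $C^{CW}(L)$ has a cyclic unital retraction to its cohomology, whose homotopy satisfies the side conditions and has a smooth kernel.
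\item $C^{CW}(L)$ has some $R$-linear retraction to its cohomology.
\end{enumerate}
\end{thm}

Let $G$ be the Green operator of the Laplacian $\Delta$, and put $h_0=d^*G$.

\begin{thm}\label{thm:hodge}
If $n$ is odd or $n=2$, then $h_0$ has a smooth kernel for every metric. If $n\geq4$ is even, then $M$ carries a metric for which it does not.
\end{thm}

\subsection{The Hodge retraction}

We identify $H$ with the harmonic forms and let $P_0$ be the harmonic projection. Recall that $[d,h_0]=1-P_0$ and $h_0^2=h_0P_0=P_0h_0=0$, and that $h_0^t=h_0$ and $P_0^t=P_0$. The operators $A=1-h_0\iota$ and $B=1-\iota h_0$ are unipotent, since $h_0\iota$ and $\iota h_0$ lower the form degree.

\begin{prop}[cf. \cite{AP}]\label{prop:hodge}
The formulas
\[
h=A^{-1}h_0=h_0B^{-1},\qquad I=A^{-1}|_{R\otimes H},\qquad\Pi=P_0B^{-1},\qquad\partial=\Pi DI
\]
define a cyclic equivariant retraction.
\end{prop}

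\begin{proof}
The operator $B$ is the identity on harmonic forms and on the image of $h_0$, and $Ia\in a+\operatorname{im}h_0$. This gives \eqref{eq:side} and $\Pi I=1$. Since $[\iota,D]=-D^2$ commutes with $h_0$, and $\iota^2=0$, we have
\[
A[D,h]B=[D,h_0]-h_0[\iota,D]h_0=1-P_0-\iota h_0-h_0\iota=AB-P_0 .
\]
Hence $[D,h]=1-I\Pi$. As $[D,[D,h]]=[D^2,h]=0$, the projection $I\Pi$ commutes with $D$, and the rest of \eqref{eq:retr} follows. Next, $\partial^2=\Pi D^2I=0$, because $D^2$ commutes with $A$ and kills harmonic forms. Modulo $(\alpha_a)$ we have $\partial=P_0d=0$. Finally $A^t=B$, which gives \eqref{eq:cyc}.
\end{proof}

From now on $h$ denotes this operator.

\section{Operators and their kernels}\label{sec:operators}

\subsection{The weight filtration}

Let $\Psi$ be the tensor product of $R$ with the algebra of real classical pseudodifferential operators of integer order on $\Omega(M)$. Let $\Psi^m$ denote the operators of order $\leq m$, and write $\equiv$ for equality modulo smoothing operators. We use the standard calculus freely, including asymptotic sums and averaging over $K$; see \cite[Ch.~7]{T}.

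In a chart, let $e^l$ be multiplication by $dx^l$ and let $\iota_l$ be contraction with $\partial/\partial x^l$. The full symbol of an operator is a formal sum of \emph{monomials}
\[
a(x,\xi)\,e^\mu\iota_\nu,\qquad\mu,\nu\subset\{1,\dots,n\},
\]
where $a$ takes values in $R\otimes\cc$, is homogeneous of some degree $m$ in $\xi$, and satisfies $a(x,-\xi)=\overline{a(x,\xi)}$. We say that the monomial has \emph{rank} $|\nu|$ and \emph{weight} $-m-|\nu|$. Every monomial in an operator of degree $-1$ has positive rank.

\begin{defn}
Let $F^w$ be the space of operators all of whose monomials have weight $\geq w$. For $j\geq0$ put $F^{w,j}=F^{w+1}+(F^w\cap\Psi^{-w-j})$.
\end{defn}

Thus $A\in F^{w,j}$ if the pair (weight, rank) of each of its monomials is lexicographically at least $(w,j)$. Note that $F^{w,0}=F^w\subset\Psi^{-w}$ and $F^{w,n+1}=F^{w+1}$. We write $\sigma(A)=\sigma_{w,j}(A)$ for the sum of the monomials of weight $w$ and rank $j$. We multiply symbols in the graded commutative algebra on $e^l$ and $\iota_l$, and we let $\{\cdot,\cdot\}$ be the graded Poisson bracket which is linear over functions of $(x,\xi)$ and has $\{\iota_l,e^k\}=\delta_l^k$ and $\{\iota_l,\iota_k\}=\{e^l,e^k\}=0$.

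\begin{lem}\label{lem:calculus}
(a) If $A\in F^w$ and $B\in F^{w'}$, then $AB\in F^{w+w'}$ and $[A,B]\in F^{w+w'+1}$. In any chart, the part of $AB$ of weight $w+w'$ is the product of the parts of $A$ and $B$ of weights $w$ and $w'$.

(b) If $A\in F^{w,j}$ and $B\in F^{w',j'}$ with $j+j'\geq1$, then $[A,B]\in F^{w+w'+1,\,j+j'-1}$ and $\sigma([A,B])=\{\sigma(A),\sigma(B)\}$.

(c) The spaces $F^{w,j}$ do not depend on the charts, and $\sigma(A)$ is a section of $R\otimes\cc\otimes\bigwedge T^*M\otimes\bigwedge^jTM$ over $T^*M\setminus0$.

(d) Transposition preserves $F^{w,j}$, and $\sigma(A^t)(x,\xi)=(-1)^j\sigma(A)(x,-\xi)$.
\end{lem}

\begin{proof}
Work first in one chart. The composition of two monomials is their graded commutative product plus terms with at least one contraction. Contracting an $\iota_l$ with an $e^l$ raises the weight by one and lowers the rank by one. Contracting a $\partial_\xi$ with a $\partial_x$ raises the weight by one and keeps the rank. This proves (a) and (b). The same count proves (d), since $(e^l)^t=e^l$, $\iota_l^t=-\iota_l$, and transposition replaces $\xi$ by $-\xi$ up to contractions.

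For (c), we claim that $A\in F^w$ if and only if $[\dots[A,\theta_1],\dots,\theta_j]$ has order $\leq-w-j$ for all $j\geq0$ and all $1$-forms $\theta_i$. Necessity follows from (a). For sufficiency take the $\theta_i$ to be coordinate differentials, for which the commutator is a derivative with respect to $\iota_l$. This description of $F^w$ involves no charts. For $A\in F^{w,j}$, the principal symbol of the $j$-fold commutator is, by (b), the contraction of $\sigma(A)$ with $\theta_1,\dots,\theta_j$ up to a fixed sign.
\end{proof}

We write $e_\xi=\sum\xi_le^l$ and $\iota_u=\sum u^l\iota_l$. Then $D\in F^{-1,0}$ and $\sigma(D)=ie_\xi$. Thus
\begin{equation}\label{eq:Q}
\sigma([D,A])=Q\sigma(A),\qquad Q=i\sum\xi_l\frac{\partial}{\partial\iota_l}.
\end{equation}

\subsection{Parity and logarithms}

Let $\Psi_\pm$ consist of the operators whose homogeneous symbols satisfy $a_m(x,-\xi)=\pm(-1)^ma_m(x,\xi)$. The formulas of the calculus show that these spaces are independent of the charts and stable under transposition, and that they make $\Psi$ a $\zz/2$-graded algebra modulo smoothing operators \cite{KV}. Differential operators lie in $\Psi_+$. The decomposition $A\equiv A_++A_-$ preserves each $F^{w,j}$. By Lemma \ref{lem:calculus}(d),
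\begin{equation}\label{eq:parity}
\sigma(A^t)=\pm(-1)^w\sigma(A)\qquad\text{for }A\in\Psi_\pm\cap F^{w,j}.
\end{equation}

A homogeneous symbol $\beta$ of weight $w$ and rank $j$ can be \emph{quantized}: we take the operators it defines in charts and add them using a partition of unity on the left. Suppose $\beta$ is invariant and has the parity of $\Psi_\pm$. After averaging and using \eqref{eq:parity}, we obtain an invariant $b\in\Psi_\pm\cap F^{w,j}$ with $\sigma(b)=\beta$ and $b^t=\pm(-1)^wb$.

If $a$ is homogeneous of degree $-n-k$ in $\xi$ with $k\geq0$, its \emph{residue} $\res a$ is the functional
\[
p\mapsto\int_{|\xi|=1}p(\xi)\,a(x,\xi)
\]
on homogeneous polynomials of degree $k$. If the degree is $>-n$ we put $\res a=0$. The integral of a function homogeneous of degree $-n$ is the same over all ellipsoids, for the measure induced by $d\xi$, and it vanishes on derivatives. It follows that the condition $\res a=0$ is intrinsic, and that it is preserved by multiplication by $\xi_l$ and by $\partial/\partial\xi_l$.

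Let $\nn\subset\Psi$ be the space of operators whose Schwartz kernel off the diagonal, multiplied by some power of $r$, extends smoothly to $\bl$. It is stable under $K$, under transposition and under composition with differential operators. By the expansion \eqref{eq:seeley} in the appendix, $A\in\nn$ if and only if all the homogeneous symbols of $A$ have zero residue. We note two consequences.
\begin{itemize}
\item By parity, $\Psi_+\subset\nn$ if $n$ is odd, and $\Psi_-\subset\nn$ if $n$ is even.
\item If $A\in F^{w,j}$ and $\res\sigma(A)=0$, then $A\in\nn+F^{w,j+1}$. Indeed, the quantization of $\sigma(A)$ lies in $\nn$.
\end{itemize}

\begin{lem}\label{lem:free}
Let $n$ be even, and let $g=g^t\in\nn+F^{w,j}$ be invariant of degree $-1$. Then $g-v\in\nn$ for some invariant $v=v^t\in\Psi_+\cap F^{w,j}$ of degree $-1$. If $w$ is odd, or $j=0$, or $w+j<n$, then $g\in\nn+F^{w,j+1}$.
\end{lem}

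\begin{proof}
Choose $v\in F^{w,j}$ with $g-v\in\nn$. Take its component of degree $-1$, discard its part in $\Psi_-\subset\nn$, average, and symmetrize. If $w$ is odd, then $\sigma(v)=0$ by \eqref{eq:parity}. If $j=0$, then $\sigma(v)=0$ for degree reasons. If $w+j<n$, then $\res\sigma(v)=0$ by definition.
\end{proof}

\subsection{Smoothness on the blow up}

Near the diagonal we use coordinates $x$ and $z=x-y=r\theta$, with $|\theta|=1$. We say that a form has \emph{weight} $w$ if it equals $r^w(\lambda+\frac{dr}r\wedge\lambda')$ with $\lambda,\lambda'$ smooth on $\bl$. Forms of weight $1$ are smooth, and forms of weight $2$ are $r$ times smooth forms. Limits at the boundary are taken in the bundle $\bigwedge T^*\bl$.

\begin{lem}\label{lem:kernel}
Let $A\in F^0$ have degree $-1$ and kernel $\Lambda$. Locally $\Lambda=\Lambda'+(\log r)\Lambda''$, where $\Lambda'$ has weight $0$ and the following hold.

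(a) If $A\in\nn+F^w$, then $\Lambda''$ has weight $w$. If $A\in\nn$ we can take $\Lambda''=0$.

(b) If $A\in F^1$, then $r\Lambda\to0$ at the boundary.

(c) If $A\in\nn+F^1$ and $r\Lambda\to0$ at the boundary, then $\Lambda'$ is smooth.
\end{lem}

\begin{proof}
The operator $A$ has negative order, so its kernel is integrable. Let $\iota^z_l$ be contraction with $\partial/\partial z^l$. We have $\iota^z_l\,pr_2^*\omega=-pr_2^*\iota_l\omega$, and integration over $z$ kills the image of $\iota_l^z$. Hence if the scalar operator $a(x,-i\partial_x)$ has kernel $k(x,z)$, the term $a\,e^\mu\iota_\nu$ contributes
\begin{equation}\label{eq:kernel}
\pm k(x,z)\,dx^\mu\wedge\iota^z_\nu(dz^1\wedge\dots\wedge dz^n)
\end{equation}
to $\Lambda$, with a sign depending only on $n$ and $|\nu|$. Since $dz/r=d\theta+\theta\,dr/r$, the last factor has weight $n-|\nu|$.

Now insert \eqref{eq:seeley}. If $A\in F^w$ with $w\geq0$, then $a$ has order $\leq-w-|\nu|$. So $\Lambda'$ is a form of weight $w$ plus a smooth form, and $\Lambda''$ has weight $w$. The Taylor series of $\Lambda''$ depends only on the residues. This proves (a) and (b).

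In (c), $\Lambda''$ is smooth, so $r\Lambda'\to0$. Write $\Lambda'=\lambda+\frac{dr}r\wedge\lambda'$ with $\lambda'$ free of $dr$. Then $\lambda'$ vanishes along the boundary, so it is divisible by $r$.
\end{proof}

\section{The kernel of the Hodge retraction}\label{sec:hodge}

\begin{prop}\label{prop:hodgekernel}
We have $h\in\Psi_+\cap F^{0,1}$ and $\sigma(h)=-i|\xi|^{-2}\iota_\xi$. The kernel $\Lambda$ of $h$ satisfies $r\Lambda\to0$ at the boundary. If $n$ is odd or $n=2$, then $h\in\nn$. In all cases $h\in\nn+F^2$.
\end{prop}

\begin{proof}
Put $T=[\iota,d^*]$ and $\Box=[D,d^*]=\Delta-T$. The operator $T$ has order zero, because contractions anticommute. Since $d^*$ squares to zero and commutes with $G$ and $T$, induction gives $h_0(\iota h_0)^k=d^*G(TG)^k$. Therefore
\[
h=d^*G',\qquad G'=\sum_{k\geq0}G(TG)^k,
\]
where the sum is finite and $G'$ is a parametrix of $\Box$.

The formula $d^*=-\sum g^{kl}\iota_k\nabla_l$ shows that $d^*\in F^{-2}$, since the connection terms have order $0$ and rank at most $2$. By Lemma \ref{lem:calculus}(a), $\Box\in F^{-2}$. Let $G''\in\Psi_+\cap F^2$ be a quantization of $|\xi|^{-2}$. Then $\Box G''=1-E$ with $E\in\Psi_+\cap F^0\cap\Psi^{-1}$, so $G'\sim G''\sum E^k$ lies in $\Psi_+\cap F^2$. This gives the first assertion.

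Take normal coordinates centered at a point $x_0$. At $x_0$ the connection coefficients vanish, and so does the first order part of $\Delta$, by the Weitzenb\"ock formula. So at $x_0$ the parts of weight $-2$ of $d^*$ and $\Box$ are $-i\iota_\xi$ and $|\xi|^2+\rho$, where $\rho$ has rank $2$ and does not depend on $\xi$. By Lemma \ref{lem:calculus}(a), the weight zero part of $h$ at $x_0$ is
\begin{equation}\label{eq:weightzero}
-i\sum_{k\geq0}(-\rho)^k\,\frac{\iota_\xi}{|\xi|^{2k+2}} .
\end{equation}

Suppose $n$ is even. Only monomials of rank $n$ can have a residue in weight zero, so $h-v\in\nn$ for some $v\in F^{0,n}$. All ranks in \eqref{eq:weightzero} are odd, so $\res\sigma(v)$ vanishes at $x_0$, and hence everywhere. Thus $h\in\nn+F^1$, and Lemma \ref{lem:free} gives $h\in\nn+F^2$. If $n$ is odd, then $h\in\Psi_+\subset\nn$.

If $n=2$, then $h=h_0$ for degree reasons. In isothermal coordinates, $\Delta$ on functions and $d^*$ on $1$-forms differ from the flat operators by the same conformal factor. So on $1$-forms the full symbol of $h_0=Gd^*$ is the flat one, which is homogeneous of degree $-1$ and has no residue. On $2$-forms $h_0$ is the transpose of this operator. Hence $h\in\nn$.

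It remains to find the limit of $r\Lambda$ over $x_0$. Terms of positive weight do not contribute to it. Neither does the term of rank $n$ in \eqref{eq:weightzero}, whose kernel contains no $dz$. For $2k+1<n$, the inverse Fourier transform of $\xi|\xi|^{-2k-2}$ is a constant times $z|z|^{2k-n}$, by homogeneity and $O(n)$-equivariance. By \eqref{eq:kernel}, the corresponding term of $\Lambda$ is in the image of contraction with $\sum z^l\partial/\partial z^l=r\,\partial/\partial r$. It is therefore killed by this contraction, which means that it contains no $dr/r$. So $r\Lambda\to0$ over $x_0$, and this conclusion is independent of the coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
The first statement follows from Proposition \ref{prop:hodgekernel} and Lemma \ref{lem:kernel}, with $K$ trivial.

For the second, choose a metric which near a point $x$ is isometric to an open subset of $S^3\times\rr^{n-3}$. Let $\delta$ be the distance from $x$, and let $s$ be the distance in the $S^3$ factor. Near $x$ the function
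\[
(4\pi t)^{-n/2}\,\frac s{\sin s}\,e^{t-\delta^2/4t}
\]
solves the scalar heat equation with a unit source at $x$. By elliptic regularity, its integral over $0<t<1$ differs from the Green function $G(x,\cdot)$ by a smooth function. Restrict to a ray in the flat factor, where $s=0$, and expand $e^t$. The integral $\int_0^1t^{l-1}e^{-\delta^2/4t}dt$ has logarithmic part $-2(-\delta^2/4)^l\log\delta/l!$ for $l\geq0$, and none for $l<0$. Hence $\delta^2\log\delta$ occurs in $G(x,\cdot)$ with coefficient $(4\pi)^{-n/2}/(2(n/2)!)\neq0$. On $1$-forms $h_0=Gd^*$ has kernel $\pm *d\,G(x,\cdot)$, so $h_0\notin\nn$.
\end{proof}

\section{Removing the logarithms}\label{sec:logs}

The goal of this section is the following result.

\begin{prop}\label{prop:conjugate}
Let $n\geq4$ be even, and suppose each isotropy group is abelian or finite. Then there is an invariant operator $U\in\Psi$ of degree zero with
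\[
[D,U]=0,\qquad U^t=U^{-1},\qquad UhU^{-1}\in\nn,\qquad UhU^{-1}-h\in F^1.
\]
\end{prop}

We keep these hypotheses until the proposition is proved.

\subsection{A generic vector field}

The group $\hat K=K\times\{\pm1\}$ acts on $SM$, and on the bundle over $SM$ with fiber $\xi^\perp\subset T_xM$ at $(x,\xi)$. Here $-1$ acts by $(x,\xi,u)\mapsto(x,-\xi,-u)$.

\begin{lem}\label{lem:generic}
There is a smooth $\hat K$-invariant section $u$ of $\xi^\perp$ with the following property. If $x\in M$, $q\leq n-2$, and $p:T_xM\to\bigwedge^qT_xM\otimes\cc$ is a polynomial map with $u\wedge p=0$ on $S_xM$, then $p=0$ on $S_xM$.
\end{lem}

\begin{proof}
Let $H_x\subset O(T_xM)$ be generated by $-1$ and the image of the isotropy group $K_x$. It is abelian or finite, so it is not transitive on $S_xM$. It also has a free orbit there. In the finite case, avoid finitely many proper subspaces. In the abelian case, take a vector with a nonzero component in each summand of a decomposition into irreducibles, on which the group acts by signs or by plane rotations.

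\emph{Step 1.} There are invariant sections $u_1,\dots,u_N$ of $\xi^\perp$, polynomial on each fiber of $SM$, which for every $x$ span $\xi^\perp$ at some $\xi\in S_xM$.

Indeed, if $\xi$ lies on a free orbit of $H_x$, then the stabilizer of $(x,\xi)$ in $\hat K$ acts trivially on $\xi^\perp$. So smooth invariant sections take every value at $(x,\xi)$. Approximate such sections uniformly by fiberwise polynomial ones and average. We get invariant polynomial sections which span at $(x,\xi)$, and hence at some point of each nearby fiber. The claim follows by compactness.

\emph{Step 2.} There are disjoint compact invariant sets $Y_1,\dots,Y_N\subset SM$, each of which meets every fiber in a nonempty nowhere dense set.

Suppose that some of them have been chosen, with union $Y$. Given $x$, pick $\xi\in S_xM\setminus Y$. Let $V$ be a small closed ball around $x$ in a slice, and identify $SM|_V$ with $V\times S_xM$ by radial parallel transport. The compact invariant set $K\cdot(V\times H_x\xi)$ misses $Y$ if $V$ is small enough. It meets each fiber over the neighbourhood $K\cdot V$ of $x$ in a copy of $H_x\xi$, which is a proper closed submanifold of the sphere. A finite union of such sets can serve as the next $Y_i$.

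\emph{Step 3.} Choose invariant functions $\chi_i$ with disjoint supports, equal to $1$ on $Y_i$, and put $u=\sum\chi_iu_i$. If $u\wedge p=0$ on $S_xM$, then each $u_i\wedge p$ vanishes on a nonempty open subset of $S_xM$, and hence on all of it by analyticity. On the open set where the $u_i$ span $\xi^\perp$, the $q$-vector $p$ is then divisible by $n-1$ independent vectors, so it is zero. By analyticity again, $p=0$ on $S_xM$.
\end{proof}

We extend $u$ to $T^*M\setminus0$ as a function homogeneous of degree $-2$. It is odd in $\xi$.

\subsection{The inductive step}

A \emph{generator} is an invariant operator $\psi\in\Psi^{-1}$ of degree $0$ with $\psi^t=-\psi$ and $[D,\psi]=0$. If $b$ is invariant of degree $-1$ and $b^t=-b$, then $[D,b]$ is a generator provided it has negative order.

For a generator $\psi$, the series $e^\psi$ converges on every Sobolev space. Here only finitely many powers of the $\alpha_a$ occur, for degree reasons. The remainder after $k$ terms gains $k$ derivatives, so $e^\psi\in\Psi$ and the series is also asymptotic. The operator $e^\psi$ is invariant, commutes with $D$, and has transpose $e^{-\psi}$.

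\begin{defn}
An operator $g$ is \emph{prepared} if it is conjugate to $h$ by a product of exponentials of generators, and
\[
g-h\in F^1,\qquad g_-\in F^{1,1},\qquad\sigma(g_-)=i\iota_u .
\]
\end{defn}

A prepared operator is invariant, lies in $F^{0,1}\cap(\nn+F^1)$, and satisfies $g^t=g$ and $[D,g]\equiv1$.

\begin{lem}\label{lem:start}
There is a generator $\psi_0$ such that $e^{\psi_0}he^{-\psi_0}$ is prepared.
\end{lem}

\begin{proof}
The symbol $\beta=-i|\xi|^{-2}\iota_\xi e_\xi\iota_u$ is invariant, imaginary, odd in $\xi$ and homogeneous of degree $-2$. Quantize it to an invariant $b=-b^t\in\Psi_-\cap F^{0,2}$. Then $\psi_0=[D,b]\in\Psi_-\cap F^{0,1}$ is a generator. Since $u\perp\xi$, its symbol is $Q\beta=e_\xi\iota_u$. By Lemma \ref{lem:calculus},
\[
e^{\psi_0}he^{-\psi_0}\in h+[\psi_0,h]+F^2,\qquad[\psi_0,h]\in\Psi_-\cap F^{1,1},
\]
and $\sigma([\psi_0,h])=\{e_\xi\iota_u,-i|\xi|^{-2}\iota_\xi\}=i\iota_u$.
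\end{proof}

\begin{lem}\label{lem:step}
Let $g\in\nn+F^{w,j}$ be prepared, with $w\geq1$ and $0\leq j\leq n$. Then there is a generator $\psi\in\Psi^{1-w}$ such that $e^\psi ge^{-\psi}$ is prepared and lies in $\nn+F^{w,j+1}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:free} we can take $\psi=0$ unless $w$ is even, $j\geq1$ and $k:=w+j-n\geq0$. So assume these conditions. Since $n\geq4$,
\begin{equation}\label{eq:room}
w\geq4\quad\text{or}\quad(w=2\text{ and }j\geq2).
\end{equation}
Take $v$ as in Lemma \ref{lem:free} and put $a=\sigma(v)$.

\emph{Step 1: the obstruction is exact.} We have $[D,g]\equiv1$ and $g-v\in\nn$, so $[D,v]\in\nn$. By \eqref{eq:Q}, $\res Qa=0$. Put $\kappa=-i\sum\iota_l\,\partial/\partial\xi_l$. Then $Q\kappa+\kappa Q$ is the Euler operator in $\xi$ and the $\iota_l$, so it acts on $a$ by $-w$. Both $Q$ and $\kappa$ preserve the vanishing of residues. Hence
\begin{equation}\label{eq:exact}
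\res a=\res Qc,\qquad c:=-\kappa a/w .
\end{equation}
If $j=n$ then $c=0$, and $\psi=0$ will do. Otherwise $c$ is an invariant symbol of degree $-2$ and rank $j+1\leq n$, homogeneous of degree $-n-k-1$. It takes values in the complexification of the bundle $\mathcal E$ of elements of degree $-2$ in $R\otimes\bigwedge T^*M\otimes\bigwedge^{j+1}TM$. This bundle has finite rank, and it involves $\bigwedge^qT^*M$ only for $q\leq n-2$.

\emph{Step 2: a linear equation.} Give $\mathcal E$ an invariant metric, using an invariant inner product on $\mathfrak k$. Let $u\wedge$ and its adjoint $u\lrcorner$ act on the factor $\bigwedge T^*M$. Let $\mathcal P$ be the vector bundle over $M$ whose fiber consists of the homogeneous polynomial maps $T_x^*M\to\mathcal E_x\otimes\cc$ of degree $k+1$. By Lemma \ref{lem:generic}, the Hermitian form $\int_{S_xM}\langle u\wedge p,u\wedge p'\rangle$ is positive definite on every fiber of $\mathcal P$. So there is a unique smooth section $p$ of $\mathcal P$ such that
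\begin{equation}\label{eq:gram}
\int_{S_xM}\langle u\wedge p,u\wedge p'\rangle=-\int_{S_xM}\langle c,p'\rangle\qquad\text{for all }x\in M,\ p'\in\mathcal P_x .
\end{equation}
By uniqueness $p$ is invariant and satisfies $p(-\xi)=\overline{p(\xi)}$, as $c$ does.

Let $\beta$ equal $-i\,u\wedge p$ on $SM$ and be homogeneous of degree $1-n-k$. It has degree $-1$, rank $j+1$ and weight $w-2$, and $\beta(-\xi)=\overline{\beta(\xi)}$. Moreover $\beta(-\xi)=(-1)^k\beta(\xi)$, which is the parity of $\Psi_-$ because $n$ is even. On $SM$ we have $\{\beta,i\iota_u\}=u\lrcorner(u\wedge p)$, so \eqref{eq:gram} says that
\begin{equation}\label{eq:solved}
\res\bigl(\{\beta,i\iota_u\}+c\bigr)=0 .
\end{equation}
Quantize $\beta$ to an invariant $b\in\Psi_-\cap F^{w-2,j+1}$. Since $w$ is even, we can take $b^t=-b$. Then $\psi=[D,b]\in F^{w-2,j}\subset\Psi^{1-w}$ is a generator.

\emph{Step 3: the effect of conjugation.} By Lemma \ref{lem:calculus}(b),
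\[
(\ad\psi)^lg\in F^{l(w-1),\,1+l(j-1)}.
\]
By \eqref{eq:room}, this space is contained in $F^{1,2}$ for $l\geq1$, and in $F^{w,j+1}$ for $l\geq2$. The first inclusion shows that $e^\psi ge^{-\psi}$ is prepared. The second shows that it equals $g+[\psi,g]$ modulo $F^{w,j+1}$.

Since $[D,g]\equiv1$, we have $[\psi,g]\equiv[D,[b,g]]$. The operator $[D,[b,g_+]]$ lies in $\Psi_-\subset\nn$. Thus, modulo $\nn+F^{w,j+1}$, the conjugate of $g$ equals
\[
v+[D,[b,g_-]].
\]
This operator lies in $F^{w,j}$ and has symbol $a+Q\{\beta,i\iota_u\}$. The residue of that symbol is zero by \eqref{eq:exact} and \eqref{eq:solved}, which proves the lemma.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{prop:conjugate}]
Start with Lemma \ref{lem:start}, and apply Lemma \ref{lem:step} to the pairs $(w,j)$ in lexicographic order. We obtain generators $\psi_l$ whose orders tend to $-\infty$. Put $U_l=e^{\psi_l}\cdots e^{\psi_0}$. Then $U_lhU_l^{-1}$ is prepared and lies in $\nn+F^{w_l}$, with $w_l\to\infty$.

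By asymptotic summation there is $U'\in1+\Psi^{-1}$, of degree zero, such that the order of $U'-U_l$ tends to $-\infty$. Let $\psi'$ be an asymptotic sum of the series for $\log U'$. Modulo smoothing operators, $\psi'$ is invariant, commutes with $D$, and satisfies $\psi'^{\,t}\equiv-\psi'$. We now make these identities exact. Average $\psi'$ over $K$, and put
\[
\psi''=[D,h\psi'],\qquad\psi=\tfrac12(\psi''-\psi''^{\,t}).
\]
Then $[D,\psi'']=[D^2,h\psi']=0$ and $\psi''=[D,h]\psi'-h[D,\psi']\equiv\psi'$. So $\psi$ is a generator, and $U=e^\psi\equiv U'$.

The order of $UhU^{-1}-U_lhU_l^{-1}$ tends to $-\infty$. Hence $UhU^{-1}-h\in F^1$, and every homogeneous symbol of $UhU^{-1}$ has zero residue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a) we use the Hodge retraction. By Proposition \ref{prop:hodgekernel} and Lemma \ref{lem:kernel}, its kernel is locally $\Lambda'+(\log r)\Lambda''$, with $\Lambda'$ smooth and $\Lambda''$ of weight $2$. A partition of unity gives the required form. If $n$ is odd or $n=2$, we can take $\Lambda''=0$.

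In the remaining cases of (b), take $U$ from Proposition \ref{prop:conjugate}. The maps $UI$, $\Pi U^{-1}$, $\partial$ and $UhU^{-1}$ again satisfy \eqref{eq:retr}--\eqref{eq:cyc}. By Proposition \ref{prop:hodgekernel} and Lemma \ref{lem:kernel}(b), the kernel of $UhU^{-1}$ satisfies $r\Lambda\to0$. By parts (a) and (c) of that lemma it is smooth.

It remains to check the assertions about $D\Lambda$ and the boundary, for either retraction. The form $(\log r)\Lambda''$ and its differential are continuous and vanish at the boundary, because $\Lambda''$ has weight $2$. So the pullback $\phi$ of $\Lambda$ to $SM$ is smooth, and Stokes' theorem on the fibers of $pr_1$ gives
\begin{equation}\label{eq:stokes}
[D,h]\omega=pr_{1!}(pr_2^*\omega\wedge D\Lambda)\pm(\pi_!\phi)\,\omega .
\end{equation}
Compare this with $[D,h]=1-I\Pi$. Off the diagonal we find that $D\Lambda$ is the kernel of $-I\Pi$, and then $\pm\pi_!\phi=1$. Since that kernel is smooth on $M\times M$, the form $D\phi$ is pulled back from the diagonal.
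\end{proof}

\begin{rem}
The hypothesis on the isotropy groups was used only in the first paragraph of the proof of Lemma \ref{lem:generic}. So Theorem \ref{thm:main}(b) holds whenever each $H_x$ has a free orbit on $S_xM$ and is not transitive. We do not know whether it holds for all actions.
\end{rem}

\section{Twisted $A_\infty$ algebras and special propagators}\label{sec:applications}

\subsection{Torus actions}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
If $L$ is oriented, apply Theorem \ref{thm:main} with $M=L$ and $K=\tb$. Otherwise apply it to the orientation cover $M$, with $K=\tb\times\zz/2$, where $\zz/2$ acts by the deck transformation. Its two eigenspaces in $\Omega(M)$ are $\Omega(L)$ and $\Omega(L;Or(TL))$, and all the maps preserve them. In both cases we restrict to $\tb$-invariant forms. In the sign conventions of \cite[\S3]{Z1} the homotopy is $x\mapsto(-1)^{|x|}hx$, and $h^t=h$ becomes the cyclicity condition there.

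In the nonorientable case, add the values of $\Lambda$ at the two lifts of the second point, twisted by the orientation. At most one summand is singular at a given point of the diagonal, so we get a smooth form on $\widetilde{L\times L}$ with values in $pr_2^*Or(TL)$. It represents $h$ on untwisted forms. Since $h^t=h$, it represents $h$ on twisted forms with the two factors exchanged.

Let $\mathfrak m=(\alpha_a)$. Modulo $\mathfrak m$, the map $\Pi$ is a homotopy equivalence to $(H(L),0)$. So (1) says that the cycles of $\partial$ map onto $(R\otimes H(L))/\mathfrak m$. By the graded Nakayama lemma, this is equivalent to (2). We have shown that (2) implies (3), and (3) trivially implies (4).

Assume (4). Then there is an $R$-linear homotopy equivalence $f$ from a complex with zero differential to $(R\otimes H(L),\partial)$. Modulo $\mathfrak m$ both differentials vanish, so $f$ becomes an isomorphism. By Nakayama's lemma $f$ is onto, and $\partial f=0$ gives (2).
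\end{proof}

When $\partial=0$, Theorem \ref{thm:main}(a) shows that our kernel is, up to sign conventions, an equivariant homotopy kernel in the sense of \cite[\S5.3]{Z1}. The equivariant basis of forms is the image under $I$ of a basis of $H(L)$.

\begin{cor}
Let $L$ be equivariantly formal. The equivariant extension of any $\tb$-invariant cyclic unital deformation of the de Rham algebra of $L$ is cyclic. It has a cyclic unital minimal model on $R\otimes H(L)$, obtained by transfer along a homotopy with a smooth kernel.
\end{cor}

\begin{proof}
The extension is constructed in \cite[\S5.2]{Z1}. Even cohomology is used there only to show that the pairing on equivariant cohomology is perfect. Here $I$ identifies this pairing with the $R$-linear extension of the Poincar\'e pairing. By \cite[\S3]{Z1}, transfer along a cyclic unital retraction gives a cyclic unital minimal model.
\end{proof}

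The kernels constructed in \cite{Z1} have a special shape: they are a cut off angular form plus a form pulled back from $L\times L$. For $\rr\mathbb P^{2m}$ we can keep this shape as well, by applying the next result to $\tb\times\{\pm1\}\subset O(2m+1)$.

\begin{prop}
Let $M=S^n$ be the round sphere and $K=O(n+1)$. The kernel of $h$ equals $\chi(r)\phi$ plus the pullback of a smooth form on $M\times M$. Here $\pm\phi$ is an equivariant angular form, extended radially, and $\chi$ is a cutoff function equal to $1$ near $0$.
\end{prop}

\begin{proof}
Let $\phi$ be the boundary form of $\Lambda$, and let $h'$ have kernel $\chi\phi$, in an invariant tubular neighbourhood. Then $h'\in\Psi$ by the appendix. The form $D(\chi\phi)$ is smooth on $M\times M$, so \eqref{eq:stokes} gives $[D,h-h']\equiv0$.

Suppose $h-h'$ is not smoothing. Let $p$ be the least polynomial degree in the $\alpha_a$ in which it is not, and let $a\neq0$ be the ordinary principal symbol of that component at some $(x,\xi)$. Put $W=\xi^\perp$. Then $a$ is $O(W)$-invariant and anticommutes with $e_\xi$, so its coefficients lie in $\End(\bigwedge W)\oplus e_\xi\End(\bigwedge W)$. It therefore consists of $O(W)$-equivariant maps
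\[
\textstyle\bigwedge^qW\to S^p(\mathfrak k^*)\otimes\bigwedge^{q'}W,\qquad q'\leq q-2p-1 .
\]
Each standard basis vector of the source is odd under exactly $q$ coordinate reflections of $W$. Those of the target are odd under at most $2p+q'<q$. So $a=0$, a contradiction.
\end{proof}

\subsection{The trivial group}

\begin{cor}
Let $M$ be a closed oriented manifold, let $\mathcal H$ be any complement of the exact forms in the closed forms, and let $P'$ be the projection onto $\mathcal H$ which is symmetric for the integration pairing. There is an operator $g$ with a smooth kernel such that
\[
[d,g]=1-P',\qquad g^t=g,\qquad g^2=gP'=P'g=0 .
\]
Thus $-g$ is a special propagator in the sense of \cite{CHV,CV}.
\end{cor}

\begin{proof}
Let $g_0$ be the homotopy given by Theorem \ref{thm:main}(b) for the trivial group, with projection $P=I\Pi$. Put $\varpi=1-P'$ and $E=\varpi P\varpi$. Since $\varpi$ takes closed forms to exact forms, $dE=Ed=PE=EP=0$. Hence $[d,g_0E]=[d,Eg_0]=E$. So
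\[
g_1=\varpi\bigl(g_0+\tfrac12(g_0E+Eg_0)\bigr)\varpi
\]
is symmetric and satisfies $[d,g_1]=\varpi$. In particular $g_1^2$ commutes with $d$, and $g=g_1dg_1$ satisfies all the stated identities, as in \cite{CM}. Finally $g_1\equiv g_0$, so $g\equiv g_0dg_0=g_0$, and the kernel of $g$ is smooth.
\end{proof}

\section{Appendix. Kernels of pseudodifferential operators}

We record the classical facts about kernels which were used above; see Seeley \cite{S} or \cite[Ch.~7]{T}. Let $a\sim\sum_{m\leq m_0}a_m$ be a scalar classical symbol of integer order on an open subset of $\rr^n$. For $z=x-y=r\theta\neq0$, the kernel of $a(x,-i\partial_x)$ has the form
\begin{equation}\label{eq:seeley}
k(x,z)=r^{-n-m_0}f(x,r,\theta)+q(x,z)\log r+s(x,z),
\end{equation}
where $f$ is smooth up to $r=0$ and $q,s$ are smooth. The term of degree $l$ in the Taylor series of $q$ at $z=0$ is a nonzero constant times
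\[
\int_{|\xi|=1}(z\cdot\xi)^l\,a_{-n-l}(x,\xi).
\]
If $-n<m_0<0$, then $r^{-n-m_0}f(x,0,\theta)$ is the inverse Fourier transform of $a_{m_0}$. Conversely, a kernel of the form $r^{1-n}f(x,r,\theta)$ defines a classical operator of order $-1$.

In the references, \eqref{eq:seeley} appears as an asymptotic expansion in homogeneous and logarithmic terms, with remainders of arbitrarily high differentiability. The form above follows by Borel's lemma. If all the residues vanish, then $q$ is flat at $z=0$ and $q\log r$ can be absorbed into $s$. If they do not, then no $r^Nk$ is smooth up to $r=0$.

\end{document}
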